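\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\oH}{\overline H}
\newcommand{\Hper}{H_{\rm per}}
\newcommand{\Lip}{\operatorname{Lip}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Homogenization of nonconvex and viscous\\ Hamilton-Jacobi equations with defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that homogenization of a coercive Hamilton-Jacobi equation survives any perturbation of the Hamiltonian that vanishes at infinity. The Hamiltonian need not be convex, the background need not be periodic, and the equation may be viscous as long as Lipschitz estimates hold. The same is true of defects and interfaces that are almost periodic along a subspace of any dimension. For periodic backgrounds, we characterize the limit by the usual effective equation away from the defect and a junction condition, tested with cones, on the defect. For a point defect and an effective Hamiltonian with convex sublevel sets, this condition reduces to the Dirichlet condition of Achdou and Le Bris. In general it involves infinitely many parameters.
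\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour, as $\eps\to0$, of the solution of
\begin{equation}\label{eq:main}
\alpha\,u_\eps-\eps\nu\,\Delta u_\eps+H\Bigl(\frac x\eps,Du_\eps\Bigr)=b(x)\quad\hbox{in }\R^d,
\end{equation}
where $\alpha>0$ and $\nu\ge0$. The Hamiltonian describes a regular medium, for instance a periodic one, that has been altered near a point, a line or an interface. Such an alteration is called a \emph{defect}.

In the absence of defects, periodic homogenization requires no convexity \cite{LPV,Evans89,Evans92}, and neither does almost periodic homogenization \cite{Ishii}. For other media the nonconvex case is delicate: homogenization can fail in a stationary ergodic environment \cite{Ziliotto}.

Point defects were first considered by Lions and Souganidis \cite{Lions}, under conditions ensuring that the limit is unchanged. Braides, Dal Maso and Le Bris obtained further results of this kind for nonnegative perturbations of the potential, in the first order case \cite{BDL1} and recently in the viscous case \cite{BDL2}. The work closest to ours is that of Achdou and Le Bris \cite{AL1}. They take $\nu=0$, a convex Hamiltonian coming from optimal control, and a compactly supported defect in a periodic medium. They show that the defect may be visible in the limit, and that its effect is described by one constant $E$, which acts as a Dirichlet datum at the origin. They single out the viscous case as a harder problem. Their sequel \cite{AL2} treats defects along lines and half-lines, and related results for junctions and interfaces are in \cite{GIM,AOT}. These last four works concern first order equations and rely on convexity or quasiconvexity, through flux-limited or stratified solutions; see \cite{BC}.

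For nonconvex Hamiltonians, junction conditions have been studied in codimension one \cite{LS,Guerand,FIM,FM}. There the normal variable is one-dimensional, so the behaviour of a solution at the junction is described by finitely many slopes. Near a point of $\R^d$, $d\ge2$, the slopes are replaced by a function on the sphere, which may in addition depend on the scale. We know of no earlier homogenization theorem for general nonconvex Hamiltonians in this situation.

\medskip

We remove from the theorem of \cite{AL1} the convexity, the compact support and the restriction to first order equations. As far as convergence is concerned, we also remove the periodicity of the background. These improvements come from a single principle: \emph{if the medium is almost periodic along a subspace and homogenizes away from it, then it homogenizes everywhere}. When the subspace is a point, almost periodicity is an empty condition.

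The main new ingredient is a separation property. An ordered pair made of a subsolution and a supersolution, at different levels, can be separated by a positively homogeneous function that acts as a strict barrier on both sides. We prove this by applying the sliding method \cite{BN} to dilations. The idea of blowing up the two functions at a contact point comes from Lions and Souganidis \cite{LS}, and that of doing so after doubling the tangential variables from Forcadel, Imbert and Monneau \cite{FIM}. One-sided correctors also appear in \cite{AL2}.

\medskip

Sections \ref{sec:setting} and \ref{sec:results} contain the assumptions and the statements. Convergence is proved in Section \ref{sec:proof}, and the limit is identified in Section \ref{sec:effective}. Section \ref{sec:misc} contains an explicit example, the evolution problem, the Lipschitz estimate for viscous equations, and a discussion of the limits of our results.

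\subsection{Setting and assumptions}\label{sec:setting}

We fix $\nu\ge0$ and write
\[
\F_\eps[v]=-\eps\nu\Delta v+H(x/\eps,Dv),\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad B_r=B_r(0).
\]
Equations and inequalities are meant in the viscosity sense. Convergence of functions is locally uniform. We call $H:\R^d\times\R^d\to\R$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(H1)] For every $R$, $H$ is bounded and uniformly continuous on $\R^d\times\overline B_R$. We denote by $\omega_R$ a continuous nondecreasing modulus of continuity on this set.
\item[(H2)] $\inf_yH(y,p)\to+\infty$ as $|p|\to\infty$.
\item[(H3)] For every $\alpha>0$, every Lipschitz function $b$ and every $\eps\in(0,1]$, equation \eqref{eq:main} has a Lipschitz solution $u_\eps$ such that $\alpha u_\eps-b$ is bounded. Moreover $\Lip(u_\eps)$ is bounded in terms of $\alpha$ and $\Lip(b)$, independently of $\eps$.
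\end{enumerate}
When $\nu=0$, (H3) is a classical consequence of (H1) and (H2). When $\nu>0$, we check it in Lemma \ref{lem:lip} for a class that contains all the Hamiltonians of \cite{AL1} and requires no convexity. Bernstein's method gives it for superlinear Hamiltonians such as $|p|^m-V(y)$, with $m>1$ and $V$ bounded and Lipschitz.

Under (H1), the comparison principle holds for Lipschitz functions \cite{CIL}. Namely, a subsolution $v$ of \eqref{eq:main} lies below a supersolution $w$ in a ball if it does so on the boundary, and in $\R^d$ if $v-w$ is bounded from above. In particular $u_\eps$ is unique. If $b=\alpha g$ and $g$ is $K$-Lipschitz, comparison with a mollification of $g$ at scale $\sigma>0$ gives
\begin{equation}\label{eq:barrier}
|u_\eps-g|\le 2K\sigma+\frac1\alpha\Bigl(\sup_{y\in\R^d,\,|p|\le K}|H(y,p)|+\frac{C_d\,\nu K}\sigma\Bigr).
\end{equation}

Throughout, $M$ is a linear subspace of $\R^d$ and $\rho(x)=\operatorname{dist}(x,M)$. We use four definitions.
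\begin{itemize}
\item An admissible $H$ is \emph{homogenizable} if $u_\eps$ converges as $\eps\to0$, for every $\alpha>0$ and every Lipschitz $b$.
\item $H$ is \emph{almost periodic along $M$} if, for all $R,\delta>0$, there is $\ell=\ell_R(\delta)$ such that every point of $M$ lies within distance $\ell$ of some $\tau\in M$ with
\[
|H(y+\tau,p)-H(y,p)|\le\delta\quad\hbox{for all }y\in\R^d,\ |p|\le R.
\]
Such a $\tau$ is called a $\delta$-almost period.
\item $H$ is \emph{asymptotic to $H'$ at $x_0$} if $x_0$ has a neighborhood $U$ such that, for every $R$, $H(x/\eps,p)-H'(x/\eps,p)\to0$ uniformly on $U\times B_R$ as $\eps\to0$.
\item A \emph{cone} is a Lipschitz function $\phi:\R^d\to\R$ such that $\phi(\lambda x)=\lambda\phi(x)$ for all $\lambda>0$.
\end{itemize}

\subsection{The main results}\label{sec:results}

\begin{theorem}\label{th:conv}
Let $H$ be admissible and almost periodic along $M$. Assume that, at every point of $\R^d\setminus M$, $H$ is asymptotic to a homogenizable Hamiltonian, which may depend on the point. Then $H$ is homogenizable.

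In particular, if $H'$ is homogenizable, $H$ is admissible and $H-H'\to0$ as $|y|\to\infty$, locally uniformly in $p$, then $H$ is homogenizable.
\end{theorem}

\begin{remark}\label{rk:iterate}
The assumption outside $M$ is clearly necessary. For $M=\R^d$ it is empty, and one recovers periodic and almost periodic homogenization. The theorem can then be iterated. Provided all the Hamiltonians involved are admissible, it covers successively:
\begin{enumerate}
\item a periodic medium with a perturbation that is periodic along $M$ and vanishes as $\rho(y)\to\infty$;
\item an interface $\theta(y\cdot e)H_1+(1-\theta(y\cdot e))H_2$, where $\theta$ goes from $0$ to $1$ and $H_1,H_2$ are periodic; the two lattices and the direction $e$ are arbitrary, since compactness of the product of the two tori gives almost periodicity along $e^\perp$;
\item a local defect inside such an interface, or a defect along a half-line as in \cite{AL2}.
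\end{enumerate}
In the last statement of the theorem, $H'$ may also be any realization of a random medium that is homogenizable.
\end{remark}

We now identify the limit when the background is periodic. Assume that
\begin{enumerate}
\item[(H4)] $H$ is admissible and almost periodic along $M\ne\R^d$. For each connected component $\Omega$ of $\R^d\setminus M$, there is an admissible periodic Hamiltonian $H_\Omega$ to which $H$ is asymptotic at every point of $\Omega$.
\end{enumerate}
For $x\in\Omega$, let $\oH(x,p)$ be the usual effective Hamiltonian of $H_\Omega$, that is, the constant for which
\begin{equation}\label{eq:cell}
-\nu\Delta\chi_p+H_\Omega(y,p+D\chi_p)=\oH(x,p)
\end{equation}
has a periodic Lipschitz solution \cite{LPV,Evans92}. It is continuous and coercive in $p$. Given a cone $\phi$ and $\lambda\in(0,1]$, let $w^\lambda$ be the Lipschitz solution of
\[
\lambda(w^\lambda-\phi)-\nu\Delta w^\lambda+H(y,Dw^\lambda)=0\quad\hbox{in }\R^d
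\]
such that $w^\lambda-\phi$ is bounded. The function $\lambda w^\lambda(\cdot/\lambda)$ solves \eqref{eq:main} with $\alpha=1$, $b=\phi$ and $\eps=\lambda$. Theorem \ref{th:conv} therefore allows us to define
\begin{equation}\label{eq:defE}
\cE(\phi)=-\lim_{\lambda\to0}\lambda w^\lambda(0).
\end{equation}

\begin{theorem}\label{th:eff}
Assume {\rm(H4)}. Then $u_\eps$ converges to the unique Lipschitz function $u$ such that $\alpha u-b$ is bounded and the following hold.
\begin{enumerate}
\item $u$ is a viscosity solution of
\begin{equation}\label{eq:out}
\alpha u+\oH(x,Du)=b\quad\hbox{in }\R^d\setminus M.
\end{equation}
\item If $x_0\in M$, $\phi$ is a cone and $u(x_0+x)\le u(x_0)+\phi(x)+o(|x|)$ as $x\to0$, then
\begin{equation}\label{eq:sub}
\alpha u(x_0)+\cE(\phi)\le b(x_0).
\end{equation}
\item If $x_0\in M$, $\phi$ is a cone and $u(x_0+x)\ge u(x_0)+\phi(x)+o(|x|)$ as $x\to0$, then
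\begin{equation}\label{eq:super}
\alpha u(x_0)+\cE(\phi)\ge b(x_0).
\end{equation}
\end{enumerate}
\end{theorem}

For a point defect, convexity of the sublevel sets of $\oH$ is enough to reduce $\cE$ to one number. The defect itself may be nonconvex.

\begin{corollary}\label{cor:convex}
Let $H$ and $\Hper$ be admissible, with $\Hper$ periodic and $H-\Hper\to0$ as $|y|\to\infty$, locally uniformly in $p$. Assume that the effective Hamiltonian $\oH$ of $\Hper$ has convex sublevel sets, as is the case if $\Hper$ is convex in $p$. Let $p_0$ minimize $\oH$, and set $E=\cE(x\mapsto p_0\cdot x)$. Then $u_\eps$ converges to the unique Lipschitz function $u$ such that $\alpha u-b$ is bounded, \eqref{eq:out} holds in $\R^d\setminus\{0\}$ and, for all $\varphi\in C^1(\R^d)$,
\begin{align}
\alpha u(0)+E&\le b(0),&&\label{eq:c1}\\
\alpha u(0)+\oH(D\varphi(0))&\le b(0)&&\hbox{if $u-\varphi$ has a local maximum at $0$},\label{eq:c2}\\
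\alpha u(0)+\max\bigl(E,\oH(D\varphi(0))\bigr)&\ge b(0)&&\hbox{if $u-\varphi$ has a local minimum at $0$}.\label{eq:c3}
\end{align}
\end{corollary}

\begin{remark}
For $b=0$, these are the conditions of \cite[Theorem 1.1]{AL1}. Under the assumptions made there, the two definitions of $E$ agree: applied to $H(y,p_0+\cdot)$ with $\alpha=1$ and $b=0$, both results give $u(0)=-E$. Corollary \ref{cor:convex} thus extends that theorem to viscous equations and to nonconvex, noncompactly supported defects. Section \ref{sec:example} shows that \eqref{eq:c2} can fail without the assumption on $\oH$.
\end{remark}

\begin{remark}
If $M=\{0\}$ and $b=0$, scaling gives $u(0)=-\cE(0)/\alpha$. For the equation of \cite{AL1} without any convexity, the limit is therefore the unique bounded Lipschitz solution of \eqref{eq:out} taking this value at the origin.
\end{remark}

\section{Homogenization of \eqref{eq:main}: the proof of Theorem \ref{th:conv}}\label{sec:proof}

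\paragraph{The strategy of proof.} There are four steps.
\begin{enumerate}
\item We show that homogenization is equivalent to a local property (P): a limit of subsolutions cannot touch from below a limit of supersolutions at a higher level. The two limits may be taken along unrelated sequences of values of $\eps$. It then suffices to extend (P) from $\R^d\setminus M$ to $M$.
\item We show that two such limits that touch on $M$ can be separated by a cone $\phi$, which is a strict barrier outside $M$.
\item We use the barrier to construct, at the microscopic scale, a subsolution below $\phi$ and a supersolution above $\phi$. Since $\phi$ is homogeneous, the scales from which they come no longer matter.
\item These two functions contradict the comparison principle for $\F_1$.
\end{enumerate}

\subsection{A local formulation of homogenization}

Let $U\subset\R^d$ be open, $f\in C(U)$ and $L>0$. We write $V\in\cS^-_L(f;U)$ if there are $\eps_n\to0$ and $L$-Lipschitz functions $v_n:\R^d\to\R$ converging to $V$ such that, for all $\delta>0$ and $U'\Subset U$,
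\[
\F_{\eps_n}[v_n]\le f+\delta\quad\hbox{in $U'$, for $n$ large.}
\]
The class $\cS_L^+(f;U)$ is defined in the same way, with $\F_{\eps_n}[v_n]\ge f-\delta$. We omit $U$ when $U=\R^d$. Only the values of $H$ for $|p|\le L$ enter these definitions. By (H3) and \eqref{eq:barrier}, the family $u_\eps$ is relatively compact, and each of its limit points $u$ belongs to both classes $\cS_L^\pm(b-\alpha u)$ for some $L$.

A \emph{blow-up} of a Lipschitz function $V$ at $x_0$ is a limit of $r_n^{-1}(V(x_0+r_n\,\cdot)-V(x_0))$ with $r_n\to0^+$. We also write $V_\lambda(x)=\lambda^{-1}V(\lambda x)$.

\begin{lemma}\label{lem:stab}
Let $V\in\cS^-_L(f;U)$.
\begin{enumerate}
\item[(i)] Adding a constant to $V$ preserves the class, and $V_\lambda\in\cS_L^-(f(\lambda\,\cdot);\lambda^{-1}U)$ for $\lambda>0$.
\item[(ii)] If $\varphi\in C^2(\R^d)$ and $|D\varphi|\le\kappa\le1$, then $V+\varphi\in\cS^-_{L+1}(f+\omega_{L+1}(\kappa);U)$.
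\item[(iii)] If $H$ is almost periodic along $M$ and $h\in M$, then $V(\cdot+h)\in\cS_L^-(f(\cdot+h);U-h)$.
\item[(iv)] If $H$ is almost periodic along $M$, every blow-up of $V$ at $x_0\in M\cap U$ belongs to $\cS^-_L(f(x_0))$.
\end{enumerate}
The symmetric statements hold for $\cS^+_L$.
\end{lemma}

\begin{proof}
For (i), replace $\eps_n$ by $\eps_n/\lambda$. For (ii), use $v_n+\varphi$ and note that $\eps_n\Delta\varphi\to0$.

For (iii), choose $\delta_n\to0$ so slowly that $\eps_n\ell_L(\delta_n)\to0$. There are $\delta_n$-almost periods $\tau_n$ with $\eps_n\tau_n\to h$, and we use $v_n(\cdot+\eps_n\tau_n)$.

For (iv), by (i) and (iii) the rescaled functions belong to $\cS_L^-\bigl(f(x_0+r_n\,\cdot);r_n^{-1}(U-x_0)\bigr)$. These sets exhaust $\R^d$ and the levels converge to $f(x_0)$, so a diagonal argument concludes the proof.
\end{proof}

We say that $H$ has \emph{property {\rm(P)} at $x_0$} if the following holds:
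\begin{quote}
for all $L>0$, all constants $c_1<c_2$, all open sets $U\ni x_0$ and all $V\in\cS_L^-(c_1;U)$, $W\in\cS_L^+(c_2;U)$, the function $V-W$ has no local maximum at $x_0$.
\end{quote}
If (P) fails, we may assume that the maximum is strict. It suffices to subtract from $V$ a function with small gradient equal to $|x-x_0|^2$ near $x_0$, and to use Lemma \ref{lem:stab}(ii).

\begin{lemma}\label{lem:slope}
Let $V\in\cS_L^-(f_1;U)$ and $W\in\cS^+_L(f_2;U)$.
\begin{enumerate}
\item[(i)] Assume {\rm(P)} at $x_0\in U$. If $\varphi\in C^2$, $V-W-\varphi$ has a local maximum at $x_0$ and $|D\varphi(x_0)|<1$, then
\begin{equation}\label{eq:slope}
f_2(x_0)-f_1(x_0)\le\omega_{L+1}(|D\varphi(x_0)|).
\end{equation}
\item[(ii)] Assume {\rm(P)} everywhere and $U=\R^d$. If $V-W$ is bounded from above and $\alpha(V-W)\le f_2-f_1$ for some $\alpha>0$, then $V\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}
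(i) Take $\kappa\in(|D\varphi(x_0)|,1)$ and modify $\varphi$ away from $x_0$ so that $|D\varphi|\le\kappa$ in $\R^d$. For $\delta>0$, in a small neighborhood of $x_0$, the function $V-\varphi$ is in the class $\cS_{L+1}^-$ at level $f_1(x_0)+\omega_{L+1}(\kappa)+\delta$, and $W$ is in the class $\cS_{L+1}^+$ at level $f_2(x_0)-\delta$. By (P), the second level does not exceed the first. Let $\delta\to0$ and $\kappa\to|D\varphi(x_0)|$.

(ii) For $\delta\in(0,1)$, apply (i) at a maximum point of $V-W-\delta\langle x\rangle$. This gives $V-W\le\delta\langle x\rangle+\omega_{L+1}(\delta)/\alpha$ in $\R^d$. Let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:equiv}
An admissible Hamiltonian is homogenizable if and only if it has property {\rm(P)} at every point.
\end{proposition}

\begin{proof}
Assume (P) everywhere, and let $u^1,u^2$ be limit points of $u_\eps$. Their difference is bounded by \eqref{eq:barrier}. Lemma \ref{lem:slope}(ii) with $f_i=b-\alpha u^i$ gives $u^1\le u^2$. By symmetry the limit point is unique.

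Conversely, suppose that (P) fails at $x_0$. We may assume that $V(x_0)=W(x_0)=0$ and $V<W$ in $\overline B\setminus\{x_0\}$, for a ball $B\Subset U$ centered at $x_0$. Set
\[
g=\tfrac12(V+W),\qquad m=\tfrac12\min_{\partial B}(W-V)>0,\qquad b=\alpha g.
\]
By \eqref{eq:barrier}, we can fix $\alpha$ so large that $|u_\eps-g|\le m/2$ for all $\eps\in(0,1]$, and $|c_i|/\alpha\le m/2$. Then $V-c_1/\alpha\le u_\eps$ on $\partial B$.

Let $\eps_n,v_n$ be associated with $V$, let $\delta>0$, and set $z_n=v_n-\delta-(c_1+\delta)/\alpha$. For $n$ large, $v_n-\delta\le V\le g$ in $\overline B$. Hence $z_n$ is a subsolution of \eqref{eq:main} in $B$ for $\eps=\eps_n$, and $z_n\le u_{\eps_n}$ on $\partial B$. Comparison gives $z_n(x_0)\le u_{\eps_n}(x_0)$. Arguing symmetrically with $W$, we obtain
\[
\liminf_{\eps\to0}u_\eps(x_0)\le-\frac{c_2}\alpha<-\frac{c_1}\alpha\le\limsup_{\eps\to0}u_\eps(x_0).
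\]
Thus $H$ is not homogenizable.
\end{proof}

\subsection{Separation by a cone}

The results of this subsection do not involve the Hamiltonian.

\begin{lemma}\label{lem:PL}
Let $\kappa>0$, and let $Z\in C(\R^d)$ be a supersolution of $|DZ|\ge\kappa$ in $\R^d\setminus M$. If $Z\ge-\frac\kappa2\rho$ in $\R^d$, then $Z\ge\kappa\rho$ in $\R^d$.
\end{lemma}

\begin{proof}
Fix $x\in\R^d$, $\kappa'\in(\kappa/2,\kappa)$ and $\delta>0$. The function $z\mapsto Z(z)+\kappa'(|z-x|^2+\delta^2)^{1/2}$ tends to $+\infty$ at infinity, so it has a minimum point $z$. The second term has gradient of norm less than $\kappa$, so $z\in M$ and $Z(z)\ge0$. Hence
\[
Z(x)+\kappa'\delta\ge Z(z)+\kappa'|z-x|\ge\kappa'\rho(x).
\]
Let $\delta\to0$ and $\kappa'\to\kappa$.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $\kappa\in(0,1]$. Let $\cV$ and $\cW$ be families of $L$-Lipschitz functions on $\R^d$, each invariant under addition of constants, translations along $M$ and the dilations $V\mapsto V_\lambda$. Assume that $W-V$ is a supersolution of $|DZ|\ge\kappa$ in $\R^d\setminus M$ for all $V\in\cV$ and $W\in\cW$. Let $V_0\in\cV$, $W_0\in\cW$ and $q\in M$ satisfy
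\begin{equation}\label{eq:order}
V_0(0)=W_0(0)=0,\qquad V_0(x+h)-W_0(x)\le q\cdot h\quad\hbox{for }x\in\R^d,\ h\in M.
\end{equation}
Then there is an $(L+1)$-Lipschitz cone $\phi$ such that $V_0\le\phi\le W_0$,
\begin{equation}\label{eq:adapted}
\phi(x+h)=\phi(x)+q\cdot h\quad\hbox{for }x\in\R^d,\ h\in M,
\end{equation}
and
\begin{equation}\label{eq:strict}
V\in\cV,\ V\le\phi\ \Longrightarrow\ V\le\phi-\tfrac\kappa2\rho,\qquad\quad
W\in\cW,\ W\ge\phi\ \Longrightarrow\ W\ge\phi+\tfrac\kappa2\rho.
\end{equation}
\end{proposition}

\begin{proof}
Taking $x=0$ and $h=-q$ in \eqref{eq:order} gives $|q|\le L$. We subtract $q\cdot x$ from all the functions. This preserves the invariances and reduces the problem to $q=0$, with Lipschitz constant $2L$. Set
\[
\psi(x)=\inf_{h\in M}W_0(x+h),\qquad \cA=\{V\in\cV:\ V\le\psi\}.
\]
By \eqref{eq:order}, $V_0\le\psi\le W_0$. Thus $V_0\in\cA$ and $\psi(0)=0$. The function $\psi$ is $2L$-Lipschitz and invariant along $M$, so $|\psi|\le2L\rho$, and $\cA$ is invariant under translations along $M$. Lemma \ref{lem:PL}, applied to $W_0(\cdot+h)-V$ for each $h\in M$, gives
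\begin{equation}\label{eq:gain}
V\in\cV,\quad V\le\psi+\tfrac\kappa2\rho\quad\Longrightarrow\quad V\le\psi-\kappa\rho.
\end{equation}

We claim that $\cA$ is invariant under dilations. Since $\psi$ is invariant along $M$, we have $\psi(\lambda x)\le\psi(x)+2L|\lambda-1|\rho(x)$. For $V\in\cA$, it follows that
\[
V_\lambda\le\lambda^{-1}\psi+2L|1-\lambda^{-1}|\,\rho\le\psi+4L|1-\lambda^{-1}|\,\rho.
\]
By \eqref{eq:gain}, $V_\lambda\in\cA$ whenever $|1-\lambda^{-1}|\le\kappa/(8L)$. This range of $\lambda$ does not depend on $V$, so iteration proves the claim.

Consequently $\chi=\sup_{V\in\cA}V$ is a cone, invariant along $M$, and $V_0\le\chi\le\psi-\kappa\rho$ by \eqref{eq:gain}. We set
\[
\phi=\chi+\tfrac\kappa2\rho,
\]
so that $V_0\le\phi\le\psi\le W_0$.

If $V\in\cV$ and $V\le\phi$, then $V\in\cA$, so $V\le\chi=\phi-\frac\kappa2\rho$. If $W\in\cW$ and $W\ge\phi$, then $W\ge V$ for every $V\in\cA$. Lemma \ref{lem:PL} improves this to $W\ge V+\kappa\rho$. Taking the supremum over $V$ gives $W\ge\chi+\kappa\rho=\phi+\frac\kappa2\rho$.

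Finally, once $q\cdot x$ is added back, $\chi$ is a supremum of $L$-Lipschitz functions, so $\phi$ is $(L+1)$-Lipschitz.
\end{proof}

\subsection{The correctors associated with a separating cone}

We first record what happens when a sequence is rescaled near its point of contact with a cone.

\begin{lemma}\label{lem:zoom}
Let $\phi$ be a cone satisfying \eqref{eq:adapted}. Let $v_n$ be $L$-Lipschitz functions converging to $V_0$, where $V_0\le\phi$ and $V_0(0)=0$. Let $x_n$ maximize $v_n-\phi-|x|^2$ over $\overline B_1$. Then $x_n\to0$.

Suppose moreover that $h_n\in M$, $s_n\to0^+$ and $z_n=(x_n-h_n)/s_n\to z_*$. Then, for suitable constants $a_n$, a subsequence of
\[
\tilde v_n(z)=s_n^{-1}v_n(h_n+s_nz)-a_n
\]
converges to a function $V$ such that $V\le\phi$ in $\R^d$ and $V(z_*)=\phi(z_*)$.
\end{lemma}

\begin{proof}
The origin is the only maximum point of $V_0-\phi-|x|^2$, so $x_n\to0$. Choose $a_n$ so that $\tilde v_n(z_n)=\phi(z_n)$. The $\tilde v_n$ are $L$-Lipschitz, so a subsequence converges. Since $\phi(h_n+s_nz)=q\cdot h_n+s_n\phi(z)$, we have, for fixed $z$ and large $n$,
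\[
\tilde v_n(z)-\phi(z)=\frac{(v_n-\phi)(h_n+s_nz)-(v_n-\phi)(x_n)}{s_n}\le2x_n\cdot(z-z_n)+s_n|z-z_n|^2.
\]
The right hand side tends to $0$.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $H$ be almost periodic along $M$, let $c\in\R$, and let $\phi$ be a cone satisfying \eqref{eq:adapted}. Assume that
\begin{enumerate}
\item[(a)] every $V\in\cS_L^-(c)$ with $V\le\phi$ satisfies $V<\phi$ in $\R^d\setminus M$;
\item[(b)] some $V_0\in\cS_L^-(c)$ satisfies $V_0\le\phi$ and $V_0(0)=0$.
\end{enumerate}
Then, for every $\delta>0$, there is a Lipschitz function $w\le\phi$ such that $\F_1[w]\le c+\delta$ in $\R^d$. The symmetric statement holds for $\cS_L^+(c)$.
\end{proposition}

\begin{proof}
Let $\eps_n,v_n$ be associated with $V_0$. Let $x_n$ be as in Lemma \ref{lem:zoom}, and let $x_n'$ be its orthogonal projection on $M$. We will apply that lemma with $h_n=\eps_n\tau_n$, where $\tau_n$ is a $\delta_n$-almost period such that $|h_n-x_n'|\le\eps_n\ell_L(\delta_n)$. With $\eta_n=\eps_n/s_n$, we then have
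\begin{equation}\label{eq:resc}
\F_{\eta_n}[\tilde v_n]\le c+\delta_n+o(1)\quad\hbox{in }\{z:\ |h_n+s_nz|<1\}.
\end{equation}
In both applications below, these sets exhaust $\R^d$.

We first show that $\rho(x_n)/\eps_n$ is bounded. Otherwise, along a subsequence, the choice $s_n=\rho(x_n)$ gives $\eta_n\to0$. Take $\delta_n\to0$ so slowly that $\eta_n\ell_L(\delta_n)\to0$. Then $z_n$ is bounded and $\rho(z_n)=1$. By Lemma \ref{lem:zoom} and \eqref{eq:resc}, a subsequence of $\tilde v_n$ converges to some $V\in\cS^-_L(c)$ such that $V\le\phi$, with equality at a point $z_*$ where $\rho(z_*)=1$. This contradicts (a).

Now take $s_n=\eps_n$ and $\delta_n=\delta$. Then $\eta_n=1$, and $z_n$ is bounded by the previous paragraph. Lemma \ref{lem:zoom} provides a limit $w\le\phi$ of $\tilde v_n$. By \eqref{eq:resc} and the stability of viscosity subsolutions, $\F_1[w]\le c+\delta$.
\end{proof}

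\subsection{End of the proof of Theorem \ref{th:conv}}

If $H$ is asymptotic to $H'$ at $x_0$, the two Hamiltonians have the same classes $\cS_L^\pm(c;U)$ for small neighborhoods $U$ of $x_0$. By Proposition \ref{prop:equiv}, $H$ therefore has property (P) in $\R^d\setminus M$, and it remains to prove (P) on $M$.

Suppose that $V\in\cS^-_L(c_1;U)$, $W\in\cS^+_L(c_2;U)$, $c_1<c_2$, and that $V-W$ has a strict local maximum at $x_0\in M\cap U$. Choose $r>0$ such that $\overline B_{2r}(x_0)\subset U$ and $x_0$ is the only maximum point in $\overline B_r(x_0)$. For $\sigma>0$, let $(\bar x,\bar h)$ maximize
\[
V(x+h)-W(x)-\frac{|h|^2}{2\sigma}\qquad\hbox{over }x\in\overline B_r(x_0),\ h\in M\cap\overline B_r.
\]
We have $|\bar h|\le2L\sigma$, and $\bar x\to x_0$ as $\sigma\to0$. Fix $\sigma$ so small that $|\bar x-x_0|<r$ and $|\bar h|<r$. The function $V(\cdot+\bar h)-W$ has a local maximum at $\bar x$. By Lemma \ref{lem:stab}(iii) and property (P) outside $M$, we must have $\bar x\in M$.

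Let $V_0$ and $W_0$ be blow-ups of $V$ at $\bar x+\bar h$ and of $W$ at $\bar x$, along the same sequence of radii. By Lemma \ref{lem:stab}(iv),
\[
V_0\in\cV:=\cS^-_L(c_1),\qquad W_0\in\cW:=\cS^+_L(c_2).
\]
The maximality of $(\bar x,\bar h)$ gives \eqref{eq:order} with $q=\bar h/\sigma$. Choose $\kappa\in(0,1]$ with $\omega_{L+1}(\kappa)<c_2-c_1$. By Lemmas \ref{lem:stab} and \ref{lem:slope}(i), the families $\cV$ and $\cW$ satisfy the assumptions of Proposition \ref{prop:sep}. Let $\phi$ be the resulting cone.

By \eqref{eq:strict}, Proposition \ref{prop:corr} applies on both sides of $\phi$. With $\delta=(c_2-c_1)/3$, it gives Lipschitz functions $w^\pm$ such that
\[
w^-\le\phi\le w^+,\qquad \F_1[w^-]\le c_1+\delta,\qquad\F_1[w^+]\ge c_1+2\delta\quad\hbox{in }\R^d.
\]
For any $\lambda>0$, the functions $w^-+\delta/\lambda$ and $w^+$ are then a subsolution and a supersolution of
\[
\lambda v+\F_1[v]=\lambda w^++c_1+2\delta,
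\]
and their difference is bounded from above. By comparison, $w^-+\delta/\lambda\le w^+$. This is absurd for small $\lambda$.

Hence (P) holds everywhere, and $H$ is homogenizable. The last statement of the theorem is the case $M=\{0\}$. \qed

\section{The effective problem: proofs of Theorem \ref{th:eff} and Corollary \ref{cor:convex}}\label{sec:effective}

We assume (H4). By Theorem \ref{th:conv}, $H$ is homogenizable, so (P) holds everywhere. Let $u=\lim u_\eps$. For a cone $\phi$, let $u^\phi_\eps$ solve \eqref{eq:main} with $\alpha=1$ and $b=\phi$, and let $u^\phi$ be its limit. Then $\cE(\phi)=-u^\phi(0)$.

If $\phi$ is $K$-Lipschitz and $|e|\le1$, the function $u^\phi_\eps+e\cdot x$ solves the problem associated with $\phi+e\cdot x$ up to an error $\omega_{L+1}(|e|)$, where $L$ depends only on $K$ by (H3). By comparison,
\begin{equation}\label{eq:tilt}
|\cE(\phi+e\cdot x)-\cE(\phi)|\le\gamma_K(|e|)
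\end{equation}
for a modulus $\gamma_K$ depending only on $K$.

\subsection{The function $u$ satisfies \eqref{eq:out}--\eqref{eq:super}}

The functions $p\cdot x+\eps\chi_p(x/\eps)$, with $\chi_p$ given by \eqref{eq:cell}, show that $x\mapsto p\cdot x$ belongs to both classes $\cS_L^\pm(\oH(\cdot,p);\Omega)$, for each component $\Omega$ and $L$ large. Let $V\in\cS^-_L(f)$, and let $V-\varphi$ have a local maximum at $x_0\notin M$, with $\varphi\in C^2$. Set $p=D\varphi(x_0)$. Lemma \ref{lem:slope}(i), with $W=p\cdot x$ and the test function $\varphi-p\cdot x$, gives $\oH(x_0,p)\le f(x_0)$. Thus
\begin{equation}\label{eq:isvisc}
V\in\cS_L^-(f)\quad\Longrightarrow\quad\oH(x,DV)\le f\quad\hbox{in }\R^d\setminus M,
\end{equation}
and symmetrically for $\cS^+_L$. In particular $u$ solves \eqref{eq:out}.

Now let $x_0$ and $\phi$ be as in point 2 of Theorem \ref{th:eff}, and set $c=b(x_0)-\alpha u(x_0)$. Any blow-up $V_0$ of $u$ at $x_0$ satisfies $V_0\le\phi$ and $V_0\in\cS_L^-(c)$. On the other hand $u^\phi\in\cS^+_L(\phi-u^\phi)$, for $L$ large, and
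\[
(V_0-c)-u^\phi\le(\phi-u^\phi)-c.
\]
The right hand side is bounded and is the difference of the two levels. Lemma \ref{lem:slope}(ii) gives $V_0-c\le u^\phi$. At the origin this reads $\cE(\phi)\le c$, which is \eqref{eq:sub}. The proof of \eqref{eq:super} is symmetric.

\subsection{Uniqueness}

Let $u^1,u^2$ be $L$-Lipschitz solutions of \eqref{eq:out}--\eqref{eq:super} such that $\alpha u^i-b$ is bounded. Let $\overline\omega$ be a modulus of continuity of $\oH(x,\cdot)$ on $\overline B_{L+1}$, common to the components of $\R^d\setminus M$. We use the following standard consequence of the doubling of variables. If $V$ and $W$ are $(L+1)$-Lipschitz, $\oH(x,DV)\le f_1$ and $\oH(x,DW)\ge f_2$ near $x_0\notin M$ with $f_1,f_2$ continuous, and $V-W-\varphi$ has a local maximum at $x_0$, then
\begin{equation}\label{eq:slopebar}
f_2(x_0)-f_1(x_0)\le\overline\omega(|D\varphi(x_0)|).
\end{equation}

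Suppose that $u^1-u^2>m>0$ at some point. For small $\sigma\in(0,1)$, let $(\bar x,\bar h)$ maximize
\[
u^1(x+h)-u^2(x)-\frac{|h|^2}{2\sigma}-\sigma\langle x\rangle\qquad\hbox{over }\R^d\times M.
\]
Then $|\bar h|\le2L\sigma$ and $u^1(\bar x+\bar h)-u^2(\bar x)\ge m$. Hence, for $\sigma$ small, the numbers
\[
c_1=(b-\alpha u^1)(\bar x+\bar h),\qquad c_2=(b-\alpha u^2)(\bar x)
\]
satisfy $c_2-c_1\ge\alpha m/2$. We fix $\sigma$ so small that, in addition,
\begin{equation}\label{eq:sigma}
\overline\omega(\sigma)+\gamma_{L+2}(\sigma)<\alpha m/2.
\end{equation}
Since $\oH(x,p)$ is invariant under translations of $x$ along $M$, inequality \eqref{eq:slopebar} forces $\bar x\in M$.

Set $e=\sigma\bar x/\langle\bar x\rangle$. Let $\cV$ be the family of $(L+1)$-Lipschitz subsolutions of $\oH(x,DV)\le c_1$ in $\R^d\setminus M$. Let $\cW$ be the family of $(L+1)$-Lipschitz supersolutions of $\oH(x,DW)\ge c_2-\overline\omega(\sigma)$ in $\R^d\setminus M$. By \eqref{eq:slopebar} and \eqref{eq:sigma}, these families satisfy the assumptions of Proposition \ref{prop:sep} for some $\kappa$.

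Take blow-ups $V_0$ of $u^1$ at $\bar x+\bar h$ and $W_0$ of $u^2+e\cdot x$ at $\bar x$, along the same radii $r_n$. By stability, $V_0\in\cV$ and $W_0\in\cW$. They satisfy \eqref{eq:order} with $q=\bar h/\sigma$. Let $\phi$ be the $(L+2)$-Lipschitz cone given by Proposition \ref{prop:sep}.

Apply Lemma \ref{lem:zoom} to
\[
v_n(x)=r_n^{-1}\bigl(u^1(\bar x+\bar h+r_nx)-u^1(\bar x+\bar h)\bigr),
\]
which satisfies $\oH(x,Dv_n)\le c_1+o(1)$ in $B_1\setminus M$. Suppose that $x_n\notin M$ along a subsequence. Taking for $h_n$ the projection of $x_n$ on $M$ and $s_n=\rho(x_n)$, we obtain an element of $\cV$ that lies below $\phi$ and touches it outside $M$. This contradicts \eqref{eq:strict}.

Thus $x_n\in M$ for $n$ large. By \eqref{eq:adapted}, for small $x$,
\[
v_n(x_n+x)\le v_n(x_n)+\phi(x)+2x_n\cdot x+|x|^2.
\]
Condition \eqref{eq:sub} for $u^1$ at the point $\bar x+\bar h+r_nx_n\in M$ yields $\cE(\phi+2x_n\cdot x)\le c_1+o(1)$. By \eqref{eq:tilt}, $\cE(\phi)\le c_1$.

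The symmetric argument for $u^2+e\cdot x$ gives $\cE(\phi-e\cdot x)\ge c_2$. Using \eqref{eq:tilt} once more, we get $c_2-c_1\le\gamma_{L+2}(\sigma)$, which contradicts \eqref{eq:sigma}. Hence $u^1\le u^2$, and $u^1=u^2$ by symmetry. Theorem \ref{th:eff} is proved. \qed

\subsection{Proof of Corollary \ref{cor:convex}}

Here $M=\{0\}$ and $\oH$ does not depend on $x$. Since its sublevel sets are closed and convex, mollification shows that a Lipschitz function satisfying $\oH(DV)\le c$ almost everywhere in an open set is a viscosity subsolution there. Applying this to $u$ near the origin, for any $c>b(0)-\alpha u(0)$, gives \eqref{eq:c2}. The other two conditions rest on the following fact.

\begin{lemma}\label{lem:convex}
Let $V\in\cS_L^-(c_1)$ and $W\in\cS_L^+(c_2)$ vanish at the origin. If $W\ge p\cdot x$ in $\R^d$, then $c_2\le\max(c_1,\oH(p))$.
\end{lemma}

\begin{proof}
Suppose that $c_*=\max(c_1,\oH(p))<c_2$. By \eqref{eq:isvisc} and the observation above, $V^t=tV+(1-t)\,p\cdot x$ is a subsolution of $\oH(DV^t)\le c_*$ for each $t\in[0,1]$. By \eqref{eq:slopebar}, $W-V^t$ is a supersolution of $|DZ|\ge\kappa$ in $\R^d\setminus\{0\}$, with $\kappa>0$ independent of $t$.

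We have $V^0\le W$ and $|V^t-V^s|\le(L+|p|)\,|t-s|\,|x|$. Finitely many applications of Lemma \ref{lem:PL} give $V=V^1\le W$. Equality holds at the origin and $c_1<c_2$, which contradicts (P).
\end{proof}

Set $c=b(0)-\alpha u(0)$ and $v=u^{\phi_0}$, where $\phi_0(x)=p_0\cdot x$. Thus $v(0)=-E$. Let $u_0$ and $v_0$ be blow-ups of $u$ and $v$ at the origin. For $L$ large, $u_0$ belongs to both classes $\cS^\pm_L(c)$, and $v_0$ belongs to both classes $\cS_L^\pm(E)$. By \eqref{eq:isvisc}, evaluated at points of differentiability, $c\ge\oH(p_0)$ and $E\ge\oH(p_0)$.

It follows that $p_0\cdot x-E$ is a subsolution of the equation solved by $v$ in $\R^d\setminus\{0\}$. It agrees with $v$ at the origin and differs from it by a bounded function. By comparison $v\ge p_0\cdot x-E$, so $v_0\ge p_0\cdot x$. Lemma \ref{lem:convex} with $(V,W)=(u_0,v_0)$ gives $E\le\max(c,\oH(p_0))=c$, which is \eqref{eq:c1}.

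If $u-\varphi$ has a local minimum at $0$, then $u_0\ge D\varphi(0)\cdot x$. Lemma \ref{lem:convex} with $(V,W)=(v_0,u_0)$ gives \eqref{eq:c3}.

Uniqueness is obtained as in \cite{AL1}. Let $u^1,u^2$ be two solutions. If $\alpha u^2(0)+E\ge b(0)$, then $u^1(0)\le u^2(0)$ by \eqref{eq:c1}, and we compare them in $\R^d\setminus\{0\}$. Otherwise \eqref{eq:c3} makes $u^2$ a supersolution of $\alpha u+\oH(Du)=b$ in $\R^d$, while $u^1$ is a subsolution by \eqref{eq:c2}. In both cases $u^1\le u^2$. \qed

\section{Miscellaneous comments and extensions}\label{sec:misc}

\subsection{An explicit nonconvex example}\label{sec:example}

Let $\nu=0$. For integers $k\ge0$, set $p_k=(3k,0,\dots,0)$ and choose $\sigma_k\in\{-1,1\}$ and $\beta_k\in[0,1]$. Take continuous functions $H_0$ and $G$, with $H_0$ coercive and $G$ bounded, such that
\[
H_0(p)=k+\sigma_k|p-p_k|,\qquad G(p)=\sigma_k\beta_k\qquad\hbox{for }|p-p_k|\le1.
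\]
Let $\theta$ be continuous and compactly supported, with $0\le\theta\le1=\theta(0)$. Set $H(y,p)=H_0(p)+\theta(y)G(p)$, so that $\oH=H_0$.

The bounded solution of $v_\eps+|Dv_\eps|+\beta_k\theta(x/\eps)=0$ is
\[
v_\eps(x)=-\beta_k\sup\Bigl\{\int_0^\infty e^{-t}\,\theta(X(t)/\eps)\,dt:\ X(0)=x,\ |X'|\le1\Bigr\}.
\]
It converges to $-\beta_ke^{-|x|}$. Since $v_\eps\ge-\beta_k$, the equation gives $|Dv_\eps|\le1$. Therefore $p_k\cdot x-k+\sigma_kv_\eps$ solves \eqref{eq:main} with $\alpha=1$ and $b=p_k\cdot x$, and
\[
\cE(p_k\cdot x)=k+\sigma_k\beta_k.
\]
For a fixed background $H_0$, a compactly supported defect can thus prescribe infinitely many values of $\cE$ independently.

Now take $\sigma_0=-1$, $\beta_0>0$, $\alpha=1$ and $b=0$. The limit $u=\beta_0e^{-|x|}$ has a maximum at the origin, and $u(0)+\oH(0)=\beta_0>0$. Condition \eqref{eq:c2} fails, so the statement of \cite{AL1} does not carry over unchanged to nonconvex Hamiltonians, whatever the value of $E$.

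\subsection{The evolution problem}

\begin{proposition}\label{prop:cauchy}
Let $H$ be homogenizable. Let $u_\eps$ solve $\partial_tu_\eps+\F_\eps[u_\eps]=0$ in $\R^d\times(0,T)$, with an initial datum $g$ independent of $\eps$. If the $u_\eps$ are Lipschitz on $\R^d\times[0,T]$ uniformly in $\eps$, then they converge as $\eps\to0$.
\end{proposition}

When $\nu=0$, the Lipschitz bound is classical for every Lipschitz $g$.

\begin{proof}
Let $u^1,u^2$ be limit points, $L$-Lipschitz in $x$ and in $t$, and suppose that $u^1>u^2$ somewhere. Set
\[
\Theta(t,s)=\frac{(t-s)^2}{2\sigma}+\frac\eta{T-t}.
\]
For a fixed small $\eta>0$ and all small $\sigma$, the function $u^1(x,t)-u^2(x,s)-\Theta(t,s)-\sigma\langle x\rangle$ has a maximum bounded below by a positive constant. It is reached at a point $(\bar x,\bar t,\bar s)$ with $|\bar t-\bar s|\le2L\sigma$. Since $|u^i-g|\le Lt$, we have $\bar t,\bar s\in(0,T)$ for $\sigma$ small.

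Set $a_2=(\bar t-\bar s)/\sigma$ and $a_1=a_2+\eta/(T-\bar t)^2$. Choose compact intervals $I,J\subset(0,T)$ centered at $\bar t,\bar s$, and $K$ such that on $I\times J$
\[
\Theta(t,s)\le\Theta(\bar t,\bar s)+a_1(t-\bar t)-a_2(s-\bar s)+(K-1)\bigl((t-\bar t)^2+(s-\bar s)^2\bigr).
\]
Define
\begin{align*}
V(x)&=\max_{t\in I}\bigl\{u^1(x,t)-a_1(t-\bar t)-K(t-\bar t)^2\bigr\},\\
W(x)&=\min_{s\in J}\bigl\{u^2(x,s)-a_2(s-\bar s)+K(s-\bar s)^2\bigr\}.
\end{align*}
Then $V-W-\sigma\langle x\rangle$ is maximal at $\bar x$. For $x=\bar x$, the extrema defining $V$ and $W$ are reached only at $\bar t$ and $\bar s$.

Let $u_{\eps_n}\to u^1$, and define $v_n$ from $u_{\eps_n}$ by the formula that defines $V$. Given $\delta>0$, for $x$ in a small neighborhood $U$ of $\bar x$ and $n$ large, every maximizing time $t$ is interior to $I$ and satisfies $2K|t-\bar t|\le\delta$. Testing the evolution equation gives $\F_{\eps_n}[v_n]\le-a_1+\delta$ in $U$. Thus $V\in\cS^-_L(-a_1+\delta;U)$. Similarly $W\in\cS_L^+(-a_2-\delta;U)$.

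Applying \eqref{eq:slope} and letting $\delta\to0$, we find $\eta/T^2\le a_1-a_2\le\omega_{L+1}(\sigma)$. This is false for small $\sigma$.
\end{proof}

\subsection{The Lipschitz estimate for viscous equations}

\begin{lemma}\label{lem:lip}
Let $\nu>0$. Assume {\rm(H1)} and, for some $c_0,C_0>0$,
\[
H(y,p)\ge c_0|p|-C_0,\qquad|H(y,p)-H(y,p')|\le C_0|p-p'|.
\]
Then {\rm(H3)} holds.
\end{lemma}

\begin{proof}
Existence for fixed $\eps$ is standard. After subtracting a mollification of $b/\alpha$, the equation reads $\alpha v-\eps\nu\Delta v=N(x,Dv)$, where $N$ is continuous, Lipschitz in $p$, and $N(\cdot,0)$ is bounded. For $\mu$ large and $f$ bounded and continuous, the equation $(\alpha+\mu)v-\eps\nu\Delta v=N(x,Dv)+\mu f$ is solved by contraction in $C^1_b(\R^d)$. By the maximum principle, $f\mapsto v$ is a contraction for the uniform norm. Its fixed point gives a Lipschitz solution $u_\eps$, which belongs to $W^{2,s}_{\rm loc}$ for all $s<\infty$.

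Set $w(y)=u_\eps(\eps y)/\eps$. By \eqref{eq:barrier}, $|\F_1[w]|\le K$, with $K$ depending only on $\alpha$ and $\Lip(b)$. Fix $y_0$, set $R=2\nu d/c_0$, and choose
\[
k>\max\bigl(\Lip(b)/\alpha,\ 2(K+C_0)/c_0\bigr).
\]
For $|y-y_0|\ge R$ we have $\F_1[k|y-y_0|]\ge c_0k/2-C_0>K$. Moreover $w-k|y-y_0|\to-\infty$ at infinity. Its maximum over $\{|y-y_0|\ge R\}$ is therefore reached on the sphere $|y-y_0|=R$. Consequently $z=\max_{\overline B_{4R}(y_0)}w-w$ is nonnegative in $B_{4R}(y_0)$, and $\inf_{B_R(y_0)}z\le3kR$.

Since $|\Delta z|\le C(1+|Dz|)$, the function $z$ solves a linear equation $\Delta z+\beta\cdot Dz=f$, with $\beta$ and $f$ bounded independently of $\eps$ and $y_0$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} gives $\sup_{B_R(y_0)}z\le C(1+\inf_{B_R(y_0)}z)$. The interior $W^{2,s}$ estimate \cite[Theorem 9.11]{GT}, with $s>d$, then bounds $|Dw(y_0)|$ independently of $\eps$ and $y_0$.
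\end{proof}

\subsection{The scope of the results}

Almost periodicity along $M$ cannot be dropped from Theorem \ref{th:conv}. Let $M$ be a line in $\R^2$, and take $\nu=0$, $\alpha=1$, $b=0$ and
\[
H(y,p)=|p|+\theta(\rho(y))\,\sin^2\bigl(\log\log(3+|y|)\bigr),
\]
where $\theta\in C_c(\R)$ and $0\le\theta\le1=\theta(0)$. Outside $M$, this Hamiltonian is asymptotic to $|p|$. The control formula of Section \ref{sec:example} shows that $u_\eps\to-e^{-\rho(x)}$ along sequences with $\sin^2(\log\log(1/\eps))=1$, and that $u_\eps\to-e^{-|x|}$ along sequences where this quantity vanishes.

No rate of convergence holds in the generality of Corollary \ref{cor:convex}. Take again $\nu=0$, $\alpha=1$, $b=0$, and $H=|p|+\zeta(|y|)$ with $\zeta$ continuous and decreasing to $0$. The same formula gives
\[
u(x)-u_\eps(x)\ge(1-e^{-|x|})\,\zeta(|x|/\eps),
\]
and $\zeta$ may decay arbitrarily slowly.

Two questions are not settled here. Our compactness arguments give no rate even for compactly supported defects. Also, for nested geometries such as those in point 3 of Remark \ref{rk:iterate}, we prove convergence but do not write the effective problem.

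\end{document}
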